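\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo:cstar}{Theorem~\ref{cstar}}
\newtheorem*{theo:elim}{Theorem~\ref{elimination}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\Ban{\mathbf{Ban}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Mod{\mathbf{Mod}}
\newcommand\LL{\mathbb L}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Ba{\mathsf B}
\newcommand\nr[1]{\lVert #1\rVert}


\begin{document}
\title{A finite equational theory of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit balls of unital C*-algebras are exactly the algebras satisfying sixteen explicit identities in eight operations, only one of which is infinitary. This extends to the noncommutative case the finite axiomatizability theorem of Marra and Reggio. We express the C*-identity by a function symbol witnessing an inequality, as in the universal algebra of Rosick\'y and Tendas, and show that all non-discrete arities can be eliminated. The same argument gives finite equational theories for non-unital and real C*-algebras, JB-algebras, ternary rings of operators, and JB*-triples.
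\end{abstract}
\keywords{C*-algebras, Universal algebra, Infinitary varieties, Finite basis}
\subjclass{18C05, 08A65, 46L05, 46M15, 17C65}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The axioms of a C*-algebra involve a norm, inequalities and Cauchy sequences, and so do not look like the identities of universal algebra. Nevertheless, C*-algebras become algebraic as soon as the closed unit ball is taken as the underlying set. For commutative unital algebras, monadicity over $\Set$ goes back to Duskin~\cite{Du} and Negrepontis~\cite{Ne}; the general case is due to Van Osdol~\cite{VO}. By the work of Linton~\cite{Li}, C*-algebras therefore form an infinitary variety. The presentation obtained in this way is tautological, since every natural operation is a symbol and every true identity is an axiom. The problem is to find a finite one.

For the operations this has long been done. Isbell~\cite{Is} showed that the commutative theory is generated by finitely many finitary operations together with $\sum_k 2^{-k-1}x_k$, and generating operations for the noncommutative theory were given by Pelletier and Rosick\'y~\cite{PR1,PR2}. An infinitary operation is unavoidable; see~\cite{LRV}.

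Finding the identities took much longer. In the commutative case the problem was solved by Marra and Reggio~\cite{MR}, who gave a finite axiomatization based on MV-algebras. Abbadini~\cite{Ab} then did the same for the dual of the category of compact ordered spaces. Both results depend on a lattice order, and the self-adjoint part of a C*-algebra is a lattice only when the algebra is commutative~\cite{Sh}. To our knowledge, no finite equational axiomatization of all C*-algebras has been given. In this paper we provide one.

In the universal algebra of Rosick\'y and Tendas~\cite{RT}, a function symbol has an input and an output arity, both of which are objects of a base category. In that setting an inequality becomes an equation once we adjoin a symbol whose output arity witnesses it, and a condition of unique solvability becomes an equation once we adjoin an inverse symbol. We use such a witness symbol to express the C*-identity through the Chebyshev polynomial $4xx^*x-3x$. A further operation, which resembles an inverse symbol, removes the main obstacle to an ordinary equational theory, which is that the map $x\mapsto 2x$ is defined only on a part of the unit ball.

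{\bf Contents of the paper.} Our main result is the following.

\begin{theo:cstar}
Consider constants $1$ and $i$, unary operations $(-)^*$, $T$ and $S$, binary operations $x\oplus y$ and $xy$, and an operation $\delta$ of countable arity. Write $0$ for $1\oplus ii$. The unit ball functor is an equivalence from the category of unital C*-algebras and unital $*$-homomorphisms to the variety defined by:
$$
\begin{array}{llll}
\textup{(C1)} & x\oplus x=x & \textup{(C8)} & x^{**}=x\\
\textup{(C2)} & x\oplus y=y\oplus x & \textup{(C9)} & (xy)^*=y^*x^*\\
\textup{(C3)} & (x\oplus y)\oplus(u\oplus v)=(x\oplus u)\oplus(y\oplus v) & \textup{(C10)} & (x\oplus y)^*=x^*\oplus y^*\\
\textup{(C4)} & x\oplus (ii)x=0 & \textup{(C11)} & ix=xi\\
\textup{(C5)} & (xy)z=x(yz) & \textup{(C12)} & i^*=(ii)i\\
\textup{(C6)} & 1x=x & \textup{(C13)} & (T(x)\oplus x)\oplus x=xx^*x\\
\textup{(C7)} & x(y\oplus z)=xy\oplus xz & \textup{(C14)} & S(T(x\oplus 0))=x
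\end{array}
$$
$$
\begin{array}{ll}
\textup{(C15)} & \delta(x_0,x_1,x_2,\dots)=x_0\oplus\delta(x_1,x_2,x_3,\dots)\\
\textup{(C16)} & \delta(x_0\oplus 0,x_1\oplus 0,x_2\oplus 0,\dots)=\delta(x_0,x_1,x_2,\dots)\oplus 0.
\end{array}
$$
\end{theo:cstar}

On a unit ball the operations are
$$x\oplus y=\tfrac12(x+y),\qquad T(x)=4xx^*x-3x,\qquad \delta(x_0,x_1,\dots)=\textstyle\sum_k2^{-k-1}x_k,$$
and $S$ is the inverse of $x\mapsto T(x/2)$. The zero algebra counts as unital.

The proof uses very little about the multiplication. In Section~\ref{languages} we introduce {\em polynomial theories}, which describe Banach spaces with multilinear operations by finitely many identities and norm bounds. Such a theory is {\em cubic} if one of its bounds is $\nr{4\{x,x,x\}-3x}\leq1$, for some trilinear monomial $\{x,y,z\}$. In Section~\ref{elimination-arities} we prove:

\begin{theo:elim}
For every cubic polynomial theory $\EE$ there is a finite equational theory $\EE^\flat$ over $\Set$ such that the unit ball functor is an equivalence $\Mod(\EE)\simeq\Mod(\EE^\flat)$. The only infinitary operation of $\EE^\flat$ is $\delta$, and the only identities involving it are \textup{(C15)} and \textup{(C16)}.
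\end{theo:elim}

Section~\ref{cstar-section} specializes this to C*-algebras. There we also show that the whole theory is generated by $\delta$ and five polynomial operations, that an identity follows from (C1)--(C16) if and only if it holds for matrices, and that every subvariety is finitely based. Section~\ref{examples} treats non-unital and real C*-algebras, JB-algebras and ternary rings of operators. The case of JB*-triples needs more structure theory and is left to Appendix~\ref{triples}.

Several ingredients come from earlier work. The operation $\delta$ is Isbell's, and its use to exclude infinitesimals appears in~\cite{MR}. The midpoint laws (C1)--(C3) and the law (C15) are those of Escard\'o and Simpson~\cite{ES}, and Freyd~\cite{Fr} uses total operations that undo midpoints on the real interval. The map $x\mapsto\frac12(3x-xx^*x)$ is a classical iteration for orthogonalizing a matrix~\cite{BB}.

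\section{Background notions}

\subsection{Arities}

Let $\Ban$ be the category of real Banach spaces and linear contractions. We write $\Ba A$ for the closed unit ball of $A$.

A function symbol in the sense of~\cite{RT} has an arity $(X,Y)$, where $X$ and $Y$ are objects of the base category. We interpret it on a Banach space $A$ as a function
$$\Ban(X,A)\longrightarrow\Ban(Y,A).$$
This is the unenriched interpretation, which goes back to~\cite{Li}; the enriched one of~\cite{RT} would force all operations to be linear. Each morphism $Y\to X$ of $\Ban$ is an $(X,Y)$-ary term, acting by precomposition.

Two kinds of arity will occur. The {\em discrete} arities $\ell^1(n)$ are the coproducts of copies of $\RR$, and $\Ban(\ell^1(n),A)\cong(\Ba A)^n$. For $r>0$, the arity $\RR_r$ is the real line with norm $r|\cdot|$, and $\Ban(\RR_r,A)$ is the closed ball of radius $r$. When $r\geq s$, the identity map $\iota\colon\RR_r\to\RR_s$ is a term which is interpreted as the inclusion of the smaller ball in the larger one.

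\subsection{Varieties}

An {\em equational theory over $\Set$} consists of operation symbols of finite or countable arity and of identities between well-founded terms~\cite{Sl}. Its models and their homomorphisms form a {\em variety}. Varieties have free algebras, and are closed under products, subalgebras and homomorphic images. The theory is {\em finite} if it has finitely many symbols and finitely many identities.

A single infinite term can encode a great deal of information. We stress that no such coding is used here: apart from (C15) and (C16), all our axioms are identities between finite terms.

\section{Languages and polynomial theories}\label{languages}

In this section we describe the theories over $\Ban$ that we are going to axiomatize, and prove the analytic facts that will be needed.

\begin{defi}
A {\em multilinear language} $\LL$ is a finite set of symbols, each with a finite number $n\geq0$ of arguments. An {\em $\LL$-structure} is a real Banach space $A$ with a multilinear map $f\colon A^n\to A$ for each symbol $f$, such that
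$$\nr{f(x_1,\dots,x_n)}\leq\nr{x_1}\cdots\nr{x_n}.$$
For $n=0$ this is an element of $\Ba A$. A {\em morphism} of $\LL$-structures is a linear contraction preserving these maps.
\end{defi}

A {\em monomial} is a term built from variables and symbols of $\LL$, and a {\em polynomial} is a formal linear combination of monomials with integer coefficients. Monomials map the unit ball to itself.

\begin{defi}
A {\em polynomial theory} $\EE$ consists of a multilinear language, finitely many {\em identities} $(p=0)$, and finitely many {\em bounds} $(\nr p\leq1)$, where each $p$ is a polynomial. A {\em model} is an $\LL$-structure in which these hold for all arguments in the unit ball. We denote the category of models by $\Mod(\EE)$.
\end{defi}

An identity that holds on the unit ball holds everywhere, because $t\mapsto p(tx_1,\dots,tx_n)$ is a polynomial function of the real variable $t$.

\begin{rem}\label{witness}
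Bounds are equations in the sense of~\cite{RT}. A polynomial $p$ in $n$ variables defines an $(\ell^1(n),\RR_r)$-ary operation, for any $r\geq1$ exceeding the sum of the absolute values of its coefficients. The bound $(\nr p\leq1)$ holds if and only if we can interpret a new $(\ell^1(n),\RR_1)$-ary symbol $w_p$ so that
$$\iota(w_p)=p.$$
The interpretation is then unique and is preserved by all morphisms. This is how inequalities and quantitative equations are treated in~\cite[Section~5]{RT}. We call $w_p$ the {\em witness} of the bound.
\end{rem}

\begin{defi}
A polynomial theory is {\em cubic} if it comes with a monomial $\{x,y,z\}$, in which each of the three variables occurs exactly once, and
$$\nr{4\{x,x,x\}-3x}\leq1$$
is one of its bounds. The witness of this {\em cubic bound} is denoted by $T$.
\end{defi}

In every structure $\{x,y,z\}$ is trilinear and contractive. We abbreviate $\{x,x,x\}$ to $x^{[3]}$, so that
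\begin{equation}\label{half}
T(x/2)=\tfrac12\bigl(x^{[3]}-3x\bigr).
\end{equation}

\begin{lemma}\label{cube}
Let $A$ be a model of a cubic theory. Then:
\begin{enumerate}
\item $\nr{x^{[3]}}=\nr x^3$ for every $x\in A$;
\item if $j\colon A\to A$ is a linear contraction with $j^2=-1$, and the resulting complex structure satisfies $(\lambda x)^{[3]}=\lambda x^{[3]}$ whenever $|\lambda|=1$, then $A$ is a complex Banach space.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By homogeneity we may assume that $\nr x=1$. Then $\nr{x^{[3]}}\leq1$, while \eqref{half} gives
$$3-\nr{x^{[3]}}\leq\nr{x^{[3]}-3x}=2\nr{T(x/2)}\leq2 .$$

(2). Let $|\lambda|=1$, and put $x_0=x$ and $x_{k+1}=x_k^{[3]}$. Multiplication by $\lambda$ has norm at most $2$, so (1) yields
$$\nr{\lambda x}^{3^k}=\nr{\lambda x_k}\leq2\nr{x_k}=2\nr x^{3^k}$$
for all $k$. Hence $\nr{\lambda x}\leq\nr x$, and equality follows by applying this to $\bar\lambda$.
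\end{proof}

For algebras with an involution, the cubic bound amounts to the C*-identity.

\begin{propo}\label{chebyshev}
Put $\{x,y,z\}=xy^*z$.
\begin{enumerate}
\item A real Banach algebra with a contractive involution which satisfies the cubic bound also satisfies $\nr{x^*x}=\nr x^2$.
\item The cubic bound holds for all bounded operators between real or complex Hilbert spaces, and hence in every C*-algebra.
\end{enumerate}
\end{propo}
\begin{proof}
(1). By Lemma~\ref{cube} we have $\nr x^3=\nr{xx^*x}\leq\nr x\nr{x^*x}\leq\nr x^3$.

(2). If $\nr x\leq1$ then $T(x)^*T(x)=x^*x(4x^*x-3)^2$. Its norm is the maximum of $(4s^3-3s)^2$ over the spectrum of $(x^*x)^{1/2}$. That spectrum lies in $[0,1]$, and $4s^3-3s=\cos3\theta$ for $s=\cos\theta$.
\end{proof}

Next we invert the map \eqref{half}. Since the triple product is not assumed to be associative, we cannot use functional calculus.

\begin{propo}\label{trisection}
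Let $A$ be a model of a cubic theory. Then $y\mapsto T(y/2)$ is a bijection of $\Ba A$. Its inverse $S$ is preserved by all morphisms, and is a limit of polynomial maps with rational coefficients, uniformly on $\Ba A$ and uniformly in $A$.
\end{propo}
\begin{proof}
The map sends $\Ba A$ to itself by the cubic bound. Given $w\in\Ba A$, the solutions of $T(y/2)=w$ in $\Ba A$ are the fixed points of
$$\Phi\colon\Ba A\to\Ba A,\qquad\Phi(y)=\tfrac13\bigl(y^{[3]}-2w\bigr).$$
Put $t_0=0$ and $t_{n+1}=\frac13(t_n^3+2)$. Since $t^3-3t+2=(t-1)^2(t+2)$, the sequence $t_n$ increases to $1$. Let $y_n=\Phi^n(0)$. We claim that
$$\nr{y_n}\leq t_n\qquad\text{and}\qquad\nr{\Phi^n(y)-y_n}\leq1-t_n\quad\text{for all }y\in\Ba A.$$
This is clear for $n=0$, and the first inequality passes directly from $n$ to $n+1$. For the second, write $\Phi^n(y)=y_n+d$ with $\nr d\leq1-t_n$. Expanding by trilinearity,
$$\nr{(y_n+d)^{[3]}-y_n^{[3]}}\leq\bigl(t_n+(1-t_n)\bigr)^3-t_n^3=3(1-t_{n+1}),$$
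which proves the claim.

For $m\geq n$ we have $y_m=\Phi^n(y_{m-n})$, so $(y_n)$ is a Cauchy sequence. Its limit is a fixed point of $\Phi$. Every fixed point lies within $1-t_n$ of $y_n$ for all $n$, so there is only one. Each $y_n$ is a polynomial in $w$, which gives the uniform approximation. Finally, if $g$ is a morphism then $g(Sw)$ lies in the unit ball and solves $T(y/2)=g(w)$, so it equals $S(gw)$.
\end{proof}

\begin{rem}\label{retract}
Doubling is an $(\RR_{1/2},\RR_1)$-ary term. From the point of view of the unit ball it is only a partial operation. By Proposition~\ref{trisection}, in a cubic theory it extends to the total operation $S\circ T$. Equivalently, $x\mapsto\frac12S(T(x))$ is a natural retraction of the unit ball onto the ball of radius $1/2$. This is why the input arity $\RR_{1/2}$ can be eliminated.
\end{rem}

\section{Elimination of arities}\label{elimination-arities}

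Throughout this section $\EE$ is a cubic polynomial theory with language $\LL$. We replace it by a theory $\EE^\flat$ in which all arities are discrete. Note that the elimination results of~\cite[Section~5.2]{RT} concern output arities and power terms, whereas here the input arities have to be removed too.

The operations of $\EE^\flat$ are a constant $0$, a negation $-x$, a midpoint $x\oplus y$, the symbols of $\LL$, the witnesses $w_p$ of the bounds of $\EE$ (among them $T$), a unary symbol $S$, and $\delta$. We write $h(x)$ for $x\oplus0$.

For each polynomial $p$ choose $k=k(p)$ such that $2^k$ is at least the sum of the absolute values of the coefficients of $p$. Then $2^{-k}p$ is the average of a list of $2^k$ entries, each of which is $0$, a monomial, or the negative of a monomial. Combining these entries by $\oplus$ along a complete binary tree gives a finite term $[p]$.

\begin{defi}
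The identities of $\EE^\flat$ are:
\begin{enumerate}
\item[(E1)] the midpoint laws (C1)--(C3), and $x\oplus(-x)=0$;
\item[(E2)] the identities saying that each symbol of $\LL$ preserves $\oplus$ and $0$ in each argument separately;
\item[(E3)] $[p]=0$ for each identity $(p=0)$ of $\EE$, and $h^{k(p)}(w_p)=[p]$ for each bound $(\nr p\leq1)$ of $\EE$;
\item[(E4)] $S(T(x\oplus0))=x$;
\item[(E5)] the laws (C15) and (C16).
\end{enumerate}
\end{defi}

The second half of (E3) is the equation of Remark~\ref{witness}, rescaled so that both sides lie in the unit ball. If $A$ is a model of $\EE$, then $\Ba A$ is a model of $\EE^\flat$, with $S$ as in Proposition~\ref{trisection} and $\delta(x_0,x_1,\dots)=\sum_k2^{-k-1}x_k$. Morphisms preserve all these operations, so we obtain a functor
$$\Ba\colon\Mod(\EE)\longrightarrow\Mod(\EE^\flat).$$

\subsection{Recovering the Banach space}

Observe that (E4) forces $h$ to be injective. The following two lemmas use no other consequence of it.

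\begin{lemma}\label{module}
Let $(B,\oplus,0,-)$ satisfy \textup{(E1)}, and let $h$ be injective. Then $B$ is a subset of a $\ZZ[\frac12]$-module $A=\bigcup_n2^nB$, in such a way that $x\oplus y=\frac12(x+y)$ and that $0$ and $-x$ have their usual meaning. Every map $f\colon B^n\to B$ preserving $\oplus$ and $0$ in each argument extends uniquely to a multiadditive map $A^n\to A$.
\end{lemma}
\begin{proof}
By (C1) and (C3), $h$ is an endomorphism of $(B,\oplus,0)$. Let $(A,\oplus,0)$ be the colimit of
$$B\xrightarrow{\ h\ }B\xrightarrow{\ h\ }B\xrightarrow{\ h\ }\cdots$$
and identify $B$ with its first copy in $A$. Then $A$ satisfies (C1)--(C3), the endomorphism $h(a)=a\oplus0$ of $A$ is bijective, and $A=\bigcup_nh^{-n}B$.

Define $a+b=h^{-1}(a\oplus b)$. This is commutative with unit $0$. It is associative because
$$h^2\bigl((a+b)+c\bigr)=(a\oplus b)\oplus(0\oplus c)=(a\oplus0)\oplus(b\oplus c)=h^2\bigl(a+(b+c)\bigr).$$
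Every element has an inverse, by the last identity in (E1) applied in a copy of $B$ that contains it. Moreover $h(a)+h(a)=a$ by (C1), so $h^{-1}$ is multiplication by $2$. This proves the first assertion.

A map $f$ as in the statement commutes with $h$ in each argument. Therefore
$$f(2^{k_1}x_1,\dots,2^{k_n}x_n):=2^{k_1+\dots+k_n}f(x_1,\dots,x_n)$$
is well defined. In each argument it preserves $\oplus$ and commutes with multiplication by $2$, so it is additive. Uniqueness is clear.
\end{proof}

\begin{lemma}\label{norm}
In the situation of Lemma~\ref{module}, assume that $B$ has an operation $\delta$ satisfying \textup{(E5)}. Then the module $A$ underlies a real Banach space such that
$$\{a\mid\nr a<1\}\subseteq B\subseteq\{a\mid\nr a\leq1\}\qquad\text{and}\qquad\delta(x_0,x_1,\dots)=\textstyle\sum_k2^{-k-1}x_k .$$
\end{lemma}
\begin{proof}
The set $B$ is symmetric, contains $0$ and is closed under midpoints. Hence the sets $2^{-n}B$ are a neighbourhood base at $0$ for a group topology on $A$. Also $rB\subseteq B$ for every dyadic $r$ with $|r|\leq1$.

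The topology is Hausdorff. Indeed, let $a\in\bigcap_n2^{-n}B$ and put $x_k=2^ka\in B$, so that $x_k=x_{k+1}\oplus0$. By (C15) and (C16),
$$a\oplus\delta(x_1,x_2,\dots)=\delta(x_0,x_1,\dots)=\delta(x_1\oplus0,x_2\oplus0,\dots)=\delta(x_1,x_2,\dots)\oplus0,$$
and therefore $a=0$.

For any sequence $(x_k)$ in $B$, iterating (C15) gives
$$\delta(x_0,x_1,\dots)-\sum_{k<n}2^{-k-1}x_k=2^{-n}\delta(x_n,x_{n+1},\dots)\in2^{-n}B .$$
Thus $\sum_k2^{-k-1}x_k$ converges to $\delta(x_0,x_1,\dots)$. Every Cauchy sequence has a subsequence whose $k$-th difference lies in $2^{-k-1}B$. It follows that the metrizable group $A$ is complete.

For $a\in A$, the homomorphism $r\mapsto ra$ from $\ZZ[\frac12]$ to $A$ is continuous for the Euclidean topology: if $a\in2^mB$ and $|r|\leq2^{-n}$ then $ra\in2^{m-n}B$. It extends uniquely to a continuous homomorphism $t\mapsto ta$ on $\RR$. The laws $t(a+b)=ta+tb$ and $(st)a=s(ta)$ hold for dyadic $t$ and dyadic $s$ respectively, and hence in general by continuity. So $A$ is a real vector space.

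The set $B$ is convex. To see this, let $x,y\in B$ and $t=\sum_k2^{-k-1}t_k$ with $t_k\in\{0,1\}$. Then $tx+(1-t)y=\delta(z_0,z_1,\dots)$, where $z_k=x$ if $t_k=1$ and $z_k=y$ otherwise. As $B$ is also symmetric and absorbing, its Minkowski functional is a seminorm for which $B$ lies between the open and the closed unit ball. This seminorm induces the given topology, so it is a complete norm.
\end{proof}

\subsection{Main results}

It remains to show that $B$ contains the whole unit sphere. This is where the witness $T$ is used.

\begin{propo}\label{representation}
Let $B$ carry all the operations of $\EE^\flat$ except $S$, and satisfy \textup{(E1)}, \textup{(E2)}, \textup{(E3)} and \textup{(E5)}. If $h$ is injective, then $B=\Ba A$, with the standard operations, for some model $A$ of $\EE$.
\end{propo}
\begin{proof}
Let $A$ be the Banach space of Lemma~\ref{norm}. By (E2) and Lemma~\ref{module}, each symbol of $\LL$ extends to a multiadditive map on $A$, and this sends tuples from the open unit ball into the closed unit ball. Such a map is continuous in each argument, hence multilinear over $\RR$, and contractive. So $A$ is an $\LL$-structure.

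The term $[p]$ takes the value $2^{-k(p)}p$ in $A$. Thus (E3) says that the identities of $\EE$ hold on $B$, and that $p$ agrees on $B$ with the $B$-valued operation $w_p$ for each bound. Since $B$ is dense in $\Ba A$, it follows that $A$ is a model of $\EE$.

Now let $x\in\Ba A$, and define
$$x_0=x,\qquad x_{k+1}=\tfrac12\bigl(x_k+x_k^{[3]}\bigr),\qquad y_k=\tfrac12\bigl(3x_k-x_k^{[3]}\bigr).$$
All the $x_k$ lie in $\Ba A$. Hence $x_k/2$ lies in the open unit ball, and so in $B$. By \eqref{half} we get $y_k=-T(x_k/2)\in B$. Since $x_k=\frac12(y_k+x_{k+1})$, we have
$$x=\sum_{k<n}2^{-k-1}y_k+2^{-n}x_n$$
for every $n$. Passing to the limit, $x=\delta(y_0,y_1,\dots)\in B$.
\end{proof}

\begin{theo}\label{elimination}
For every cubic polynomial theory $\EE$, the theory $\EE^\flat$ is finite and the unit ball functor $\Ba\colon\Mod(\EE)\to\Mod(\EE^\flat)$ is an equivalence. The only infinitary operation of $\EE^\flat$ is $\delta$, and the only identities involving it are \textup{(C15)} and \textup{(C16)}.
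\end{theo}
\begin{proof}
The assertions on the form of $\EE^\flat$ hold by construction.

Let $B$ be a model of $\EE^\flat$. By (E4) the map $h$ is injective, so Proposition~\ref{representation} gives a model $A$ with $B=\Ba A$, compatibly with every operation other than $S$. By (E4) again, the operation $S$ of $B$ is a left inverse of $y\mapsto T(y/2)$. That map is bijective by Proposition~\ref{trisection}, so $S$ is also the standard operation. Hence $\Ba$ is essentially surjective.

Faithfulness is clear. For fullness, let $g\colon\Ba A\to\Ba A'$ be a homomorphism. As in Lemma~\ref{module}, the formula $g(2^kx)=2^kg(x)$ extends $g$ to an additive map $A\to A'$. This sends the unit ball into the unit ball, so it is a linear contraction. It preserves the symbols of $\LL$ on the unit ball, and hence everywhere by multilinearity.
\end{proof}

\begin{rem}
The theorem fails without the cubic bound. For the empty theory, the unit ball functor $\Ban\to\Set$ is not even monadic; the algebras for its monad are the totally convex spaces~\cite{PuR}.
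\end{rem}

\section{The equational theory of C*-algebras}\label{cstar-section}

We can now prove the theorem stated in the introduction.

\begin{theo}\label{cstar}
The unit ball functor is an equivalence from the category of unital C*-algebras and unital $*$-homomorphisms to the variety defined by \textup{(C1)--(C16)}.
\end{theo}
\begin{proof}
Let $\EE$ be the polynomial theory with language $\{1,i,(-)^*,\cdot\}$, with identities
\begin{gather*}
(xy)z=x(yz),\qquad1x=x=x1,\qquad x^{**}=x,\qquad(xy)^*=y^*x^*,\\
ix=xi,\qquad ii=-1,\qquad i^*=-i,
\end{gather*}
and with the cubic bound for $\{x,y,z\}=xy^*z$ as its only bound.

In a model, multiplication by $i$ gives a complex algebra structure for which the involution is conjugate linear. The norm is a complex norm by Lemma~\ref{cube}(2), and satisfies the C*-identity by Proposition~\ref{chebyshev}(1). Conversely, every unital C*-algebra is a model by Proposition~\ref{chebyshev}(2). Since $*$-homomorphisms are contractive, $\Mod(\EE)$ is the category of unital C*-algebras.

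By Theorem~\ref{elimination}, it suffices to show that the models of (C1)--(C16) are the models of $\EE^\flat$, where $0=1\oplus ii$ and $-x=(ii)x$. The sixteen identities hold in unit balls, and therefore in all models of $\EE^\flat$.

Conversely, let $B$ satisfy them. Then (E1), (E4) and (E5) hold by definition. From (C6), (C8) and (C9) we get $x1^*=x$ for all $x$; hence $1^*=1$ and $x1=x$. Applying the involution to (C7) gives $(y\oplus z)x=yx\oplus zx$. With (C4), (C5) and (C11) we then find
$$0x=x0=x\oplus(ii)x=0\qquad\text{and}\qquad0^*=(0\,0^*)^*=0\,0^*=0.$$
Together with (C7) and (C10), this proves (E2).

So Lemma~\ref{module} embeds $B$ in a module with multiadditive operations. In that module, (E3) says that the identities of $\EE$ hold on $B$ and that $T(x)=4xx^*x-3x$. The former follow from (C4)--(C6), (C8), (C9), (C11), (C12) and $x1=x$, and the latter is (C13).
\end{proof}

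Adding the identity $xy=yx$ and using Gelfand duality, we obtain a new proof of the theorem of~\cite{MR} that the dual of the category of compact Hausdorff spaces is a finitely based variety.

The symbol $S$ is needed to state (C14), but it is not needed as a generator.

\begin{coro}
Let $n$ be a set. Every natural transformation $\Ba(-)^n\to\Ba(-)$ on unital C*-algebras is given by a term in $1$, $i$, $(-)^*$, the product, $T$ and $\delta$.
\end{coro}
\begin{proof}
By Theorem~\ref{cstar} and the Yoneda lemma, such transformations correspond to the elements of the free algebra $\Ba F$ on $n$. Let $B\subseteq\Ba F$ be generated from $n$ by the listed operations. It is closed under $x\oplus y=\delta(x,y,y,\dots)$, and so satisfies the hypotheses of Proposition~\ref{representation}. Hence $B=\Ba A$ for a unital C*-algebra $A$. For $w\in B$, the equation $T(y/2)=w$ has a solution in $B$, and this must be its unique solution $S(w)$ in $\Ba F$. Thus $B$ is closed under $S$, and $B=\Ba F$.
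\end{proof}

\subsection{Birkhoff subcategories}

We next determine the consequences of the axioms, and their possible extensions. The first proof uses the standard compression argument for residual finite dimensionality, as in~\cite{Ch}.

\begin{theo}\label{matrices}
An identity between terms, possibly involving $S$ and $\delta$, holds in all models of \textup{(C1)--(C16)} if and only if it holds in the unit ball of $M_n(\CC)$ for every $n$.
\end{theo}
\begin{proof}
Consider those operations on unit balls that are limits of complex $*$-polynomials, uniformly over all unital C*-algebras. They are closed under linear combinations, products, adjoints and uniform limits. By Proposition~\ref{trisection} and induction on terms, they include every term.

Let $p$ be a $*$-polynomial, and let $x_1,\dots,x_m$ be contractions on a Hilbert space $H$. As $P$ increases through the finite rank projections, the compressions $Px_jP$ and their adjoints converge strongly to $x_j$ and $x_j^*$. These nets are bounded, so the value of $p$ on the compressions, computed in the matrix algebra $P\,\mathcal B(H)P$, converges strongly to $p(x_1,\dots,x_m)$. Therefore $\nr{p(x_1,\dots,x_m)}$ is at most the supremum of $\nr p$ over contractive matrices.

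The same inequality holds for uniform limits of $*$-polynomials, and in particular for the difference of two terms. We conclude by Theorem~\ref{cstar} and the Gelfand--Naimark theorem.
\end{proof}

Recall that a C*-algebra is {\em $n$-subhomogeneous} if all its irreducible representations have dimension at most $n$. The classification below uses only standard facts; combined with Theorem~\ref{cstar}, it shows that all subvarieties are finitely based.

\begin{theo}
The proper subvarieties of the variety of unital C*-algebras are the classes of $n$-subhomogeneous algebras, for $n\geq0$. Each is defined by adding one identity between finite terms to \textup{(C1)--(C16)}.
\end{theo}
\begin{proof}
Let $\mathcal W$ be a subvariety. It is closed under bounded products and unital C*-subalgebras. It is also closed under quotients: if $x$ is a contraction in a quotient, then $x/2$ lifts to a contraction $y$, and $S(T(y))$ is a contraction lifting $x$.

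Suppose that $A\in\mathcal W$ has an irreducible representation $\pi$ on a space $H$ of dimension at least $k\geq1$, and let $P$ be a projection of rank $k$. By Kadison's transitivity theorem~\cite[5.2.2]{Mu}, each self-adjoint operator on $PH$ is the restriction of $\pi(a)$ for some self-adjoint $a\in A$. Hence the subalgebra of those $a$ for which $\pi(a)$ commutes with $P$ maps onto $M_k(\CC)$, and $M_k(\CC)\in\mathcal W$.

If $\mathcal W$ contains every $M_k(\CC)$, then it is the whole variety by Theorem~\ref{matrices}. Otherwise there is an $n\geq0$ such that $M_k(\CC)\in\mathcal W$ exactly when $k\leq n$, and all members of $\mathcal W$ are $n$-subhomogeneous. Conversely, an $n$-subhomogeneous algebra embeds in a bounded product of algebras $M_k(\CC)$ with $k\leq n$, and so belongs to $\mathcal W$.

Finally, let $s_{2n}$ be the standard polynomial of degree $2n$, with $s_0=1$. By the Amitsur--Levitzki theorem~\cite{AL}, it vanishes on $M_k(\CC)$ if and only if $k\leq n$. By the above, the identity $[s_{2n}]=0$ therefore defines the $n$-subhomogeneous algebras.
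\end{proof}

\section{Further examples}\label{examples}

To apply Theorem~\ref{elimination} to another class of structures, we only need to present that class by a cubic polynomial theory. Complex scalars are handled by a unary symbol $j$ with $j^2=-1$; linearity and conjugate linearity of the other symbols are then polynomial identities. In each case, the morphisms are the contractive homomorphisms.

\begin{theo}
Each of the following categories is equivalent, by its unit ball functor, to the variety of models of a finite equational theory over $\Set$:
\begin{enumerate}
\item complex C*-algebras, not necessarily unital;
\item real C*-algebras;
\item JB-algebras;
\item ternary rings of operators.
\end{enumerate}
\end{theo}
\begin{proof}
(1). Take the language $\{j,(-)^*,\cdot\}$, the identities of a complex $*$-algebra, and the cubic bound for $xy^*z$. The models are the C*-algebras, by Lemma~\ref{cube}(2) and Proposition~\ref{chebyshev}.

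(2). Take the identities of a real $*$-algebra, the cubic bound for $xy^*z$, and the bound $\nr{x^*x-y^*y}\leq1$. These hold for operators on a real Hilbert space. Conversely, a model satisfies $\nr{x^*x}=\nr x^2$. If $\nr y\leq\nr x$, then by homogeneity
$$2\nr x^2\leq\nr{x^*x+y^*y}+\nr{x^*x-y^*y}\leq\nr{x^*x+y^*y}+\nr x^2 .$$
Thus $\max(\nr x,\nr y)^2\leq\nr{x^*x+y^*y}$ for all $x,y$. By Palmer's theorem~\cite{Pa}, a real Banach $*$-algebra with $\nr x^2\leq\nr{x^*x+y^*y}$ is isometrically $*$-isomorphic to an algebra of operators on a real Hilbert space.

(3). A JB-algebra is a real Jordan algebra with a complete submultiplicative norm such that $\nr{x^2}=\nr x^2$ and $\nr{x^2}\leq\nr{x^2+y^2}$. Take the Jordan identities, the cubic bound for $(x\circ y)\circ z$, and the bound $\nr{x^2-y^2}\leq1$. In a JB-algebra the first bound holds by functional calculus, and the second because $0\leq x^2,y^2\leq1$ in the unitization; see~\cite[Chapter~3]{HS}. Conversely, in a model we have $\nr x^3=\nr{x^2\circ x}\leq\nr{x^2}\nr x$, so that $\nr{x^2}=\nr x^2$. The remaining axiom follows as in (2).

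(4). A ternary ring of operators is a closed space of operators between complex Hilbert spaces that is stable under $xy^*z$. Take $j$ and a ternary symbol which is complex linear in the outer arguments and conjugate linear in the middle one. Impose the cubic bound and the identities
$$\{\{x,y,z\},u,v\}=\{x,\{u,z,y\},v\}=\{x,y,\{z,u,v\}\}.$$
Ternary rings of operators are models by Proposition~\ref{chebyshev}(2). Conversely, by Lemma~\ref{cube} a model is a complex Banach space with $\nr{x^{[3]}}=\nr x^3$; that is, a ternary C*-ring in the sense of Zettl~\cite{Ze}. Zettl proves that such a ring is a direct sum $A_+\oplus A_-$, where each $A_\pm$ is isometrically isomorphic to a ternary ring of operators with product $\pm xy^*z$. An element of norm one in $A_-$ would give $\nr{T(x)}=\nr{4xx^*x+3x}=7$. Hence $A_-=0$.
\end{proof}

\appendix

\section{More on triple products}\label{triples}

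A {\em JB*-triple} is a complex Banach space with a continuous triple product, symmetric and linear in the outer arguments and conjugate linear in the middle one, such that:
\begin{enumerate}
\item $\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}$;
\item each operator $L_x=\{x,x,-\}$ is hermitian with non-negative spectrum;
\item $\nr{x^{[3]}}=\nr x^3$.
\end{enumerate}
By Kaup's theorem~\cite{Ka}, their open unit balls are, up to biholomorphic equivalence, the bounded symmetric domains in complex Banach spaces. We shall replace condition (2) by three bounds on the Bergman operator
$$\beta(x,y)w=w-2\{x,y,w\}+\{x,\{y,w,y\},x\}.$$

We use the following known facts. A {\em tripotent} is an element $e$ with $e^{[3]}=e$, and tripotents $e,e'$ are {\em orthogonal} if $\{e,e',-\}=0$.
\begin{enumerate}
\item[(a)] The triple product of a JB*-triple is contractive~\cite{FR}.
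\item[(b)] A JB*-triple is an isometric subtriple of its bidual, which is again a JB*-triple~\cite{Di}. In the bidual, the finite sums $\sum_l\lambda_le_l$ of non-zero orthogonal tripotents with $\lambda_l>0$ are norm dense~\cite{Ho}. For any scalars $c_l$ one has $\nr{\sum_lc_le_l}=\max_l|c_l|$.
\item[(c)] Orthogonal tripotents $e_1,\dots,e_n$ decompose the space into joint Peirce spaces $E_{km}$, for $0\leq k\leq m\leq n$. On $E_{km}$, the operator $L_{e_l}$ is multiplication by $\frac12(\delta_{lk}+\delta_{lm})$, where $\delta_{lk}$ is the Kronecker symbol. For $x=\sum a_le_l$ and $y=\sum b_le_l$, the operator $\beta(x,y)$ is multiplication by $(1-a_k\bar b_k)(1-a_m\bar b_m)$ on $E_{km}$, with $a_0=b_0=0$. See~\cite{Lo}.
\end{enumerate}

\begin{theo}
JB*-triples are the models of a cubic polynomial theory. Hence their closed unit balls are the models of a finite equational theory over $\Set$.
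\end{theo}
\begin{proof}
Take $j$ and a ternary symbol, with the identities expressing the linearity and symmetry conditions and (1). As bounds, take the cubic bound together with
\begin{equation}\label{bergman}
\nr{\beta(x,y)w}\leq1\qquad\text{for}\quad y=x,\quad y=x^{[3]}+jx,\quad y=x^{[3]}-jx.
\end{equation}

A model is a complex Banach space satisfying (3), by Lemma~\ref{cube}. Fix $x$ in its unit ball, and replace $x$ by $\sqrt t\,x$ in \eqref{bergman}. As $t\downarrow0$ we obtain
$$\nr{1-2tL_x}\leq1+O(t^2)\qquad\text{and}\qquad\nr{1\pm2itL_x}\leq1+O(t^2).$$
For an element $a$ of a unital Banach algebra, the maximum of the real part on the numerical range of $a$ is $\lim_{t\downarrow0}(\nr{1+ta}-1)/t$, and the numerical range contains the spectrum~\cite{BD}. So the numerical range of $L_x$ lies in $[0,\infty)$, which gives (2).

Conversely, a JB*-triple is a structure for the language by (a), and it satisfies the identities. By (b) and continuity, it is enough to check the bounds in the bidual, for $x=\sum_l\lambda_le_l$ with $0<\lambda_l\leq1$. The cubic bound holds since $T(x)=\sum_l(4\lambda_l^3-3\lambda_l)e_l$.

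For $\mu\in\CC^n$, let $D(\mu)$ be multiplication by $\mu_k\mu_m$ on each $E_{km}$, with $\mu_0=1$. If $\mu_l=\exp(i\theta_l)$ for all $l$, then $D(\mu)=\exp(2i\sum_l\theta_lL_{e_l})$ by (c), and this is an isometry because the $L_{e_l}$ are hermitian. By the maximum principle, $\nr{D(\mu)}\leq1$ whenever $|\mu_l|\leq1$ for all $l$.

Now put $s_l=\lambda_l^2$. By (c), the three operators in \eqref{bergman} are of the form $D(\mu)$, with $\mu_l=1-s_l$ or $\mu_l=1\pm is_l-s_l^2$. Since
$$|1\pm is-s^2|^2=1-s^2+s^4\leq1\qquad\text{for }0\leq s\leq1,$$
they are all contractions. The last assertion follows from Theorem~\ref{elimination}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abbadini, {\em On the axiomatisability of the dual of compact ordered spaces}, PhD thesis, Universit\`a degli Studi di Milano, 2021.

\bibitem{AL} S. A. Amitsur and J. Levitzki, Minimal identities for algebras, {\em Proc. Amer. Math. Soc.} 1 (1950), 449--463.

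\bibitem{BB} \AA. Bj\"orck and C. Bowie, An iterative algorithm for computing the best estimate of an orthogonal matrix, {\em SIAM J. Numer. Anal.} 8 (1971), 358--364.

\bibitem{BD} F. F. Bonsall and J. Duncan, {\em Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras}, Cambridge University Press, 1971.

\bibitem{Ch} M.-D. Choi, The full C*-algebra of the free group on two generators, {\em Pacific J. Math.} 87 (1980), 41--48.

\bibitem{Di} S. Dineen, Complete holomorphic vector fields on the second dual of a Banach space, {\em Math. Scand.} 59 (1986), 131--142.

\bibitem{Du} J. Duskin, Variations on Beck's tripleability criterion, in {\em Reports of the Midwest Category Seminar III}, Lecture Notes in Math. 106, Springer, 1969, 74--129.

\bibitem{ES} M. H. Escard\'o and A. K. Simpson, A universal characterization of the closed Euclidean interval, in {\em Proc. 16th IEEE Symposium on Logic in Computer Science}, 2001.

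\bibitem{Fr} P. Freyd, Algebraic real analysis, {\em Theory Appl. Categ.} 20 (2008), 215--306.

\bibitem{FR} Y. Friedman and B. Russo, The Gelfand--Naimark theorem for JB*-triples, {\em Duke Math. J.} 53 (1986), 139--148.

\bibitem{HS} H. Hanche-Olsen and E. St\o rmer, {\em Jordan Operator Algebras}, Pitman, 1984.

\bibitem{Ho} G. Horn, Characterization of the predual and ideal structure of a JBW*-triple, {\em Math. Scand.} 61 (1987), 117--133.

\bibitem{Is} J. Isbell, Generating the algebraic theory of $C(X)$, {\em Algebra Universalis} 15 (1982), 153--155.

\bibitem{Ka} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, {\em Math. Z.} 183 (1983), 503--529.

\bibitem{LRV} M. Lieberman, J. Rosick\'y and S. Vasey, Hilbert spaces and C*-algebras are not finitely concrete, {\em J. Pure Appl. Algebra} 227 (2023).

\bibitem{Li} F. E. J. Linton, An outline of functorial semantics, in {\em Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, Springer, 1969, 7--52.

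\bibitem{Lo} O. Loos, {\em Bounded Symmetric Domains and Jordan Pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{MR} V. Marra and L. Reggio, Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$, {\em Adv. Math.} 307 (2017), 253--287.

\bibitem{Mu} G. J. Murphy, {\em C*-Algebras and Operator Theory}, Academic Press, 1990.

\bibitem{Ne} J. W. Negrepontis, Duality in analysis from the point of view of triples, {\em J. Algebra} 19 (1971), 228--253.

\bibitem{Pa} T. W. Palmer, Real C*-algebras, {\em Pacific J. Math.} 35 (1970), 195--204.

\bibitem{PR1} J. W. Pelletier and J. Rosick\'y, Generating the equational theory of C*-algebras and related categories, in {\em Categorical Topology and its Relation to Analysis, Algebra and Combinatorics}, World Scientific, 1989, 163--180.

\bibitem{PR2} J. W. Pelletier and J. Rosick\'y, On the equational theory of C*-algebras, {\em Algebra Universalis} 30 (1993), 275--284.

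\bibitem{PuR} D. Pumpl\"un and H. R\"ohrl, Banach spaces and totally convex spaces I, {\em Comm. Algebra} 12 (1984), 953--1019.

\bibitem{RT} J. Rosick\'y and G. Tendas, Towards enriched universal algebra, arXiv preprint, 2023; version of November 25, 2025.

\bibitem{Sh} S. Sherman, Order in operator algebras, {\em Amer. J. Math.} 73 (1951), 227--232.

\bibitem{Sl} J. S\l omi\'nski, The theory of abstract algebras with infinitary operations, {\em Rozprawy Mat.} 18 (1959).

\bibitem{VO} D. H. Van Osdol, C*-algebras and cohomology, in {\em Categorical Topology (Toledo, Ohio, 1983)}, Heldermann, 1984, 582--587.

\bibitem{Ze} H. Zettl, A characterization of ternary rings of operators, {\em Adv. Math.} 48 (1983), 117--143.

\end{thebibliography}

\end{document}
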